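# Dynamic Information Provision: Why Withholding Ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender with commitment power supplies information about an evolving state to a forward-looking receiver whose actions she observes. I show that her optimal policy is generically efficient in the long run. The state process is essentially arbitrary, payoffs are smooth and concave, and the discount rate is unrestricted. For almost every small, time-varying perturbation of the receiver's outside option, the long-run average distance from the full-information Pareto frontier is zero. Some genericity is necessary: in an eight-state example, the sender forever hides information that both players value. With two states, no perturbation is needed. I solve that case explicitly, and full disclosure is reached in finite time.

## 1 Introduction

Does a sender who uses information as leverage ever give it up? When the receiver is myopic, garbling and delay can be optimal forever. Ball (2023) finds the opposite with a forward-looking receiver. His sender reports the state with a lag, but the lag disappears in finite time. From then on, information is shared efficiently, and the conflict between the players shows up only in the receiver's actions.

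Ball derives this conclusion from a closed-form solution with a Gaussian state, quadratic losses, and a constant bias. These assumptions reduce the problem to choosing two deterministic functions of time. In general there is no such reduction. In this paper, I ask whether eventual transparency is a property of that solution or of long-term relationships.

I consider a sender (she) and a receiver (he) in continuous time. The state lies in a compact space and need not be Markov or stationary. The players have arbitrary smooth, concave payoffs and an arbitrary common discount rate. If the receiver disobeys a recommendation, he loses all further information from the sender and pays a small fee, which may depend on the date. The fee perturbs his outside option.

The main result, Theorem 1, says that for almost every sequence of fees, however small and however nearly constant, every optimal policy is efficient in the long run. On average over dates, continuation payoffs approach the Pareto frontier of the problem with full information and no incentive constraints. If efficient actions distinguish the states, the receiver's uncertainty vanishes. This is not a folk theorem: it holds even if the players are very impatient.

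The usual backloading argument does not deliver this result. That argument shows that the shadow prices of the incentive constraints vanish over time. But information cannot be taken back. A signal that moves beliefs by $x$ creates surplus of order $x^2$, and it moves *every later* incentive constraint by order $x$. Even at a shadow price of zero, repairing these constraints can cost order $x^2$. Proposition 1 gives a stationary example in which this cost wins, so that valuable information is withheld forever.

The proof of Theorem 1 shows that such examples are exceptional. It does not require solving for the optimal policy.

1. The shadow prices of all the obedience constraints, in current-value units, have a bounded sum.
2. If a policy is inefficient at some date, then relaxing the nearby constraints by $x$ is worth at least a multiple of $x^2$.
3. That gain is an integral of shadow prices at neighboring fee sequences. For a typical sequence, the neighbors are typical too. Hence each inefficient date uses up part of a bounded budget.

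With two states, I solve the unperturbed problem under the standard assumptions of Crawford and Sobel (1982). Theorem 2 shows that Poisson signals move the receiver between two beliefs, which spread apart until the state is disclosed in real time.

Section 2 presents the model. Section 3 gives the example. Section 4 bounds the value of relaxing obedience, and Section 5 states the main result. Section 6 solves the two-state case, and Section 7 concludes. Formal definitions are in Appendix A and proofs are in Appendix B.

### 1.1 Related literature

Ely (2017), Renault, Solan, and Vieille (2017), and Ashkenazi-Golan et al. (2023) extend Bayesian persuasion (Kamenica and Gentzkow, 2011) to evolving states with a myopic receiver.

The closest papers have a forward-looking receiver who acts repeatedly. I follow the model and the obedience formulation of Ball (2023). Zhao et al. (2024) consider a fixed binary state and a sender who values one action. They show that disclosure continues until the receiver learns the state or is content to take that action. Koh, Sanguanmoo, and Zhong (2024) allow general payoffs, but the state is fixed and the receiver acts once. I am not aware of an earlier long-run result for general payoffs and an evolving state.

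Theorem 1 is an informational counterpart of the backloading results of Thomas and Worrall (1994) and Ray (2002), in which there is no information to design. The summability of shadow prices is familiar from that literature; see also Marcet and Marimon (2019). Step 3 above integrates an envelope formula, as in Milgrom and Segal (2002). That weak signals have second-order value goes back to Radner and Stiglitz (1984).

The proof of Theorem 2 uses a welfare weight defined as a running maximum, as in Harris and Holmström (1982) and Miao and Zhang (2015). Poisson switching between two fixed beliefs appears in the zero-sum games of Cardaliaguet et al. (2016).

## 2 Model

The state $\theta_t$, $t\ge0$, lies in a compact metric space $(\Theta,\rho)$. Its paths are right-continuous with left limits. I assume only that
$$\sup_{t\ge0}\ \sup_{0\le s\le\Delta}\ \mathbf E\,\rho(\theta_{t+s},\theta_t)\to0\quad\text{as }\Delta\to0.\tag{1}$$
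Finite Markov chains, reflected Brownian motion, and fixed states all qualify. The sender observes the state. The receiver may have outside information, such as public news or lagged values of the state.

At each time the receiver chooses an action from a compact, convex set $A\subset\mathbf R^d$. The flow utilities $u_S(a,\theta)$ and $u_R(a,\theta)$ are strictly concave and twice differentiable in $a$. They and their derivatives are continuous in $(a,\theta)$. Both players discount at rate $r>0$.

For $\phi\in[0,1]$, let $u^\phi=(1-\phi)u_S+\phi u_R$. I assume that for every $\phi$ and every belief on $\Theta$, the action maximizing the expectation of $u^\phi$ is interior. Let $a^\phi(\theta)$ denote the maximizer in state $\theta$.

### 2.1 Sender's problem

A *policy* specifies the receiver's information $\mathcal G_t$ and his action $a_t$ at each time. The continuation payoffs of the sender and the receiver are
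$$S_t=\mathbf E\Big[\int_t^\infty re^{-r(s-t)}u_S(a_s,\theta_s)\,ds\,\Big|\,\mathcal G_t\Big],\qquad W_t=\mathbf E\Big[\int_t^\infty re^{-r(s-t)}u_R(a_s,\theta_s)\,ds\,\Big|\,\mathcal G_t\Big].$$

Let $U_t$ be the receiver's best continuation payoff if he hears nothing more from the sender. If he first disobeys during $[n,n+1)$, he also pays a fee $c_n\ge0$. The sequence $c=(c_0,c_1,\dots)$ is deterministic and commonly known. A policy is *obedient* if, for each $t$, almost surely
$$W_t\ge U_t-c_{\lfloor t\rfloor}.\tag{2}$$
With $c=0$, this is the grim-trigger constraint in Ball (2023, Proposition 1). The sender maximizes $\mathbf ES_0$ over obedient policies. A maximizer exists (Lemma A.1). Denote her value by $V(c)$.

I measure the inefficiency of a policy at date $n$ by $\ell_n=\mathbf EL_n$, where
$$L_n=\min_{\phi\in[0,1]}\mathbf E\Big[\int_n^\infty re^{-r(s-n)}\big(u^\phi(a^\phi(\theta_s),\theta_s)-u^\phi(a_s,\theta_s)\big)ds\,\Big|\,\mathcal G_n\Big].$$
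This is the largest amount by which *both* continuation payoffs could be raised by a fully informed planner who ignores incentives.

### 2.2 Discussion of assumptions

**Fees.** A fee can be read as a small perk that is lost when the relationship ends. Its main role is to supply a notion of genericity. A positive fee also guarantees that some policy satisfies (2) strictly, so I need no assumption that the state keeps generating news.

**Smoothness.** Interior, smooth optima ensure that weak signals have some value. I make no claim about finite action sets.

**Compactness.** The proofs use bounded payoffs. Thus Ball's Gaussian model is not literally a special case.

## 3 Eight-state example

This section shows that withholding can be permanent. Let $r=1$, fix a constant fee $c\ge0$, and suppose that there is no outside information.

The state has two independent components, each initially uniform. The first, $\theta_1\in\{-1,1\}$, changes sign at rate $1/4$. The second, $\omega\in\{1,i,-1,-i\}$, is multiplied by $i$ at rate $1$. Write $\theta_2=\operatorname{Re}\omega$. Actions lie in a large square, and
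$$u_R=-(a_1-\theta_1)^2-(a_2-\theta_2)^2,\qquad u_S=-(a_1-\theta_1)^2-(a_2-\beta-\kappa\theta_2)^2,$$
where $\beta=\sqrt{1/2+c}$ and $0<\kappa<1$. Both players want $a_2$ to increase with $\theta_2$.

**Proposition 1 (Permanent withholding).** *If $\kappa$ is small enough, every optimal policy has $a_t=(\theta_{1,t},\beta)$ for almost every $t$, and $\ell_n\ge\kappa^2/2$ for all $n$.*

Reporting $\theta_1$ pays exactly for the action $a_2=\beta$. This action is more costly to the receiver when he believes that $\theta_2$ is low. Because $\omega$ cycles, any news about $\theta_2$ eventually rotates into bad news. The sender must then make a concession that outweighs her gain from the news.

The example requires constraints at different dates to bind simultaneously, in opposing directions. The rest of the analysis shows that this is a coincidence.

## 4 The value of relaxing obedience

Rescale utilities and fees so that $u_S$ and $u_R$ take values in $[0,1]$. The two bounds in this section pull in opposite directions. The first says that tightening many constraints costs little more than tightening one.

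**Proposition 2 (Upper bound).** *Let $0<\varepsilon\le1$, $K=32/\varepsilon^2$, and $y^*=e^{-r}/K$. If $c_n\ge\varepsilon$ and $0\le y_n\le y^*$ for all $n$, then*
$$V(c)-V(c-y)\le K\sup_n e^{-rn}y_n.$$

The bound involves a supremum, not a sum, because a reward delivered late relaxes every earlier constraint. The sender's reward is a small chance of switching to the receiver's favorite policy. A Snell envelope postpones this reward as long as possible.

The second bound says that inefficiency makes slack valuable. Let $\mathbf 1_I$ denote the indicator sequence of a set $I$ of dates.

**Proposition 3 (Lower bound).** *For each $\iota>0$, there exist $\gamma,x_0>0$ with the following property. For any $c$ and $n$, if some optimal policy for $c$ has $\ell_n\ge\iota$, then*
$$V(c+x\mathbf 1_{[n,\infty)})-V(c)\ge\gamma x^2e^{-rn}\qquad\text{for all }x\in(0,x_0].$$

The sender adds a few weak signals about an efficient action, and the receiver responds slightly. Both players gain, so the earlier constraints still hold. The signals have likelihood ratios close to one, so no later constraint moves by more than $x$.

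## 5 Optimal information policy in the long run

Fix any $0<\underline c<\bar c$. Give $[\underline c,\bar c]^{\mathbf N}$ the product uniform measure.

**Theorem 1 (Generic long-run efficiency).** *For almost every fee sequence in $[\underline c,\bar c]^{\mathbf N}$, every optimal policy satisfies*
$$\lim_{N\to\infty}\frac1N\sum_{n<N}\ell_n=0.$$
*Moreover, for each $\iota>0$ and $N\ge2$, the number of dates $n<N$ at which some optimal policy has $\ell_n\ge\iota$ is bounded by a function of $c$ whose mean is at most $C\sqrt N\log N$.*

The constant $C$ depends on $\iota$, the payoffs, the discount rate, and the interval $[\underline c,\bar c]$. It depends on the state process only through the rate of convergence in (1), and it does not depend on the receiver's outside information.

The interval can be arbitrarily narrow and arbitrarily close to zero. By Proposition 1, it cannot be collapsed to a point.

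**Corollary 1 (Transparency).** *Suppose that $a^\phi$ is one-to-one for every $\phi$. For almost every fee sequence and every optimal policy, the receiver has estimates $\hat\theta_t$ such that*
$$\frac1N\int_0^N\mathbf E\,\rho(\hat\theta_t,\theta_t)\,dt\to0.$$

The hypothesis holds whenever the state and the action are scalars and both marginal utilities strictly increase with the state. The sender's bias may then vary with the state and may change sign. Even if a one-shot sender would reveal nothing, a long-term sender eventually reveals everything.

## 6 Two states

Now remove the fees and the outside information. Let $\theta_t$ be a Markov chain on $\{0,1\}$ that leaves state $j$ at rate $q_j>0$. The action is a scalar. Assume that
$$\partial_a^2u_i<0,\qquad \partial_au_i(a,1)>\partial_au_i(a,0),\qquad \partial_au_S>\partial_au_R.$$

Let $p$ denote the probability of state $1$. Without news, it has drift $f(p)=q_0(1-p)-q_1p$. Define
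$$m(p)=\max_a\mathbf E_p\,u_R,\qquad h(p,\lambda)=\max_a\mathbf E_p[u_S+\lambda u_R].$$
The receiver's reservation payoff $U(p)$ satisfies $U=m+fU'/r$. Primes denote derivatives in $p$, and dots denote derivatives in $\lambda$.

Let $\lambda^*$ be the smallest $\lambda\ge0$ such that full disclosure, with actions maximizing $u_S+\lambda u_R$, is obedient in both states. I construct two curves $p_-(\lambda)<p_+(\lambda)$ by working down from $\lambda^*$.

Given $(p_-,p_+,\lambda)$, let $z$ be the affine function that agrees with $h(\cdot,\lambda)$ at $p_\pm$. Each side, $+$ or $-$, is either *active* or *resting*. Define an affine function $w$ by imposing $w(p_\pm)=U(p_\pm)$ on an active side and $g_\pm=0$ on a resting side, where
$$g_\pm=w(p_\pm)-f(p_\pm)w'/r-h_\lambda(p_\pm,\lambda).$$
The curves solve
$$\dot p_\pm=\frac{g_\pm}{h_p(p_\pm,\lambda)-z'}.\tag{3}$$

Start at $\lambda^*$ with $(p_-,p_+)=(0,1)$ and both sides resting, and lower $\lambda$. Once $w=U$ on a resting side, that side is active at all lower weights. Stop when $\lambda$ reaches zero or the curves meet. Call the final weight $\lambda_0$.

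**Theorem 2 (Optimum with two states).** *The construction is well defined, and the intervals $[p_-(\lambda),p_+(\lambda)]$ expand with $\lambda$. Fix any prior $p$ other than a meeting point of the curves. Let $\lambda(p)$ be the smallest weight whose interval contains $p$. The following policy is optimal.*

1. *Set $\Lambda_0=\lambda(p)$. If $p$ lies strictly between the beliefs $p_\pm(\Lambda_0)$, split it into them.*
2. *At each time, the belief is $p_-(\Lambda_t)$ or $p_+(\Lambda_t)$, and the action maximizes the expectation of $u_S+\Lambda_tu_R$.*
3. *On a resting side, $\Lambda_t$ is constant. On an active side, it grows at speed $v_\pm=r(h_p-z')/(U'-w')$, evaluated at $p_\pm$.*
4. *Poisson signals move the belief to the other side, at the rate that makes its expected drift equal to $f$.*

*The weight reaches $\lambda^*$ at a time with finite mean. From then on, the state is fully disclosed.*

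The function $w$ is the receiver's continuation payoff, so an active side is one where obedience binds. Unlike Ball's policy, this one generally cannot be described by a reporting lag. If side $-$ is resting and side $+$ is active, then the receiver is sometimes certain of state $0$ but never certain of state $1$.

## 7 Conclusion

Withholding information creates leverage but destroys surplus. A sender who faces a forward-looking receiver can trade away this inefficiency for favors, and generically she eventually does so. The result concerns time averages, and beyond two states it requires a time-varying perturbation. I do not know whether it also holds for generic *stationary* environments.

## A Formal definition of policies

Let $\{\mathcal F_t\}$ be the right-continuous, completed filtration of the state. Outside information is a subfiltration $\{\mathcal O_t\}$.

A policy is defined on an extension of the probability space. It consists of a filtration $\mathcal G_t\supset\mathcal O_t$ and a progressively measurable, $A$-valued process $a$. It must be *causal*: $\mathcal G_t$ is independent of $\mathcal F_\infty$ given $\mathcal F_t$. Causality is preserved by coarsening $\mathcal G$. It is also preserved by adding, at time $t$, a signal that depends on $\mathcal G_t\vee\mathcal F_t$ and on independent noise.

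The payoff $U_t$ is the essential supremum over plans adapted to $(\mathcal G_t\vee\mathcal O_s)_{s\ge t}$. Such plans can be approximated by pasting together finitely many $\mathcal O$-progressive plans on events in $\mathcal G_t$. Therefore (2) is equivalent to requiring, for every $\mathcal O$-progressive plan $\alpha$, that
$$\mathbf E[D_t^\alpha\mid\mathcal G_t]\ge-c_{\lfloor t\rfloor},\qquad D_t^\alpha=\int_t^\infty re^{-r(s-t)}\big[u_R(a_s,\theta_s)-u_R(\alpha_s,\theta_s)\big]ds.\tag{4}$$
Since $D_t^\alpha$ and $c_{\lfloor t\rfloor}$ are right-continuous, we may pass to the right-continuous version of $\mathcal G$.

**Lemma A.1.** *An optimal policy exists, and $V$ is upper semicontinuous in the product topology.*

*Proof.* Full disclosure with actions $a^1(\theta_t)$ is obedient. Coarsening preserves (4), so we may take $\mathcal G$ to be generated by $\mathcal O$ and $X_t=\int_0^ta_s\,ds$. The path $X$ lies in a compact set under locally uniform convergence. A policy is then a law of $(\theta,X)$ with a fixed first marginal, and the set of such laws is weakly compact.

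By concavity, discounted payoffs are upper semicontinuous in $(\theta,X)$. Causality and obedience say that
$$\mathbf E\big[\varphi\,(\psi-\mathbf E[\psi\mid\mathcal F_t])\big]=0,\qquad \mathbf E\big[\varphi\,\psi_t\,(D_t^\alpha+c_{\lfloor t\rfloor})\big]\ge0.$$
Here $\varphi\ge0$ is a continuous function of $X$ up to time $t$, $\psi$ is bounded and $\mathcal F_\infty$-measurable, and $\psi_t\ge0$ is bounded and $\mathcal O_t$-measurable. The law of $\theta$ is fixed, so bounded measurable functions of $\theta$ can be approximated in $L^1$ by continuous ones, uniformly over policies. Hence both conditions are closed in the pair consisting of the law and $c$. The claims follow. ∎

## B Proofs

### B.1 Proof of Proposition 1

For an obedient policy, let
$$\mu_t=\mathbf E[\omega_t\mid\mathcal G_t],\quad z_t=\operatorname{Re}\mu_t,\quad v_t=\mathbf E[(a_{1,t}-\theta_{1,t})^2\mid\mathcal G_t],\quad e_t=a_{2,t}-\beta-\kappa z_t.$$
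Write $\|X\|^2=\mathbf E\int_0^\infty e^{-t}|X_t|^2dt$ and $\mathbf E_t=\mathbf E[\,\cdot\mid\mathcal G_t]$.

Without further news, the receiver's discounted loss on the first coordinate is
$$\tfrac12\big(1+\operatorname{var}(\theta_{1,t}\mid\mathcal G_t)\big)\le\tfrac12(1+\sqrt{v_t}).$$
Call the policy that reveals only $\theta_1$ and recommends $(\theta_1,\beta)$ the *baseline*. It is obedient because $\beta^2=1/2+c$. Relative to the baseline, the sender's gain from any policy is
$$\kappa^2\|z\|^2-\|\sqrt v\|^2-\|e\|^2.\tag{5}$$

Consider the deviation that forecasts $\theta_1$ optimally and sets $a_2=0$. Obedience gives
$$\mathbf E_t\int_0^\infty e^{-u}(a_2^2-2a_2z)_{t+u}\,du\le\beta^2+\sqrt{v_t}/2.$$
Put $k=e+\kappa z$. Since $|z|\le1$, we have $a_2^2-2a_2z\ge\beta^2-2\beta z-(2\beta+2)|k|$. Also, $\mathbf E_t\mu_{t+u}=\mu_te^{(i-1)u}$. Therefore $F_t=\big(-\operatorname{Re}[\mu_t/(2-i)]\big)_+$ satisfies
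$$2\beta F_t\le\sqrt{v_t}/2+(2\beta+2)\,\mathbf E_t\int_0^\infty e^{-u}|k_{t+u}|\,du.$$
Shifting a process forward by $u$ multiplies its norm by at most $e^{u/2}$. By the inequalities of Jensen and Minkowski,
$$2\beta\|F\|\le\|\sqrt v\|/2+(4\beta+4)\big(\|e\|+\kappa\|z\|\big).\tag{6}$$

Next, Jensen's inequality gives
$$\int_0^{2\pi}\mathbf E_tF_{t+u}^2\,du\ \ge\ \int_0^{2\pi}\Big(-\operatorname{Re}\frac{\mu_te^{(i-1)u}}{2-i}\Big)_+^2du\ \ge\ \frac{\pi e^{-4\pi}}{10}|\mu_t|^2.$$
Multiply by $e^{-t}$, integrate, and take expectations to get $\|z\|\le C_1\|F\|$ for an absolute constant $C_1$.

Combine this with (6). For small $\kappa$, we obtain $\|z\|^2\le C_2(\|\sqrt v\|^2+\|e\|^2)$, with $C_2$ independent of $\kappa$. If $\kappa^2C_2<1$, then (5) is negative unless $v$, $e$, and $z$ vanish. Thus every optimal policy has the baseline actions and $z=0$.

Under such a policy, the integrand defining $L_n$ is $\big([(1-\phi)\kappa+\phi]\theta_2-\phi\beta\big)^2$. The cross term has conditional mean zero, and $\mathbf E\theta_2^2=1/2$. Hence $\ell_n\ge\kappa^2/2$. ∎

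### B.2 Proof of Proposition 2

Fix an optimal policy for $c$. Let $M_t$ be the conditional expectation, given $\mathcal G_t$, of the receiver's continuation payoff from the actions $a^1(\theta_s)$. Put $g_t=M_t-W_t\in[0,1]$, and note that $U_t\le M_t$.

Choose $\Delta$ such that $1/\Delta$ is an integer and $r\Delta\le\varepsilon/8$. Let $t_j=j\Delta$ and $n(j)=\lfloor t_{j-1}\rfloor$. For $j\ge1$, define
$$X_j=\frac8\varepsilon\,e^{-rn(j)}y_{n(j)}\,(g_{t_j}-\varepsilon/2)_+.$$
Let $Y$ be the Snell envelope of $X$. Thus $Y_j=\max\{X_j,\hat Y_j\}$, where $\hat Y_j=\mathbf E[Y_{j+1}\mid\mathcal G_{t_j}]$. From the deterministic bounds on $X$,
$$Y_j\le\frac\varepsilon4e^{-rt_j},\qquad Y_1\le\frac8\varepsilon\sup_ne^{-rn}y_n.\tag{7}$$

Modify the policy as follows. At time $t_j$, if there has been no earlier switch, publicly switch forever to full disclosure and the actions $a^1(\theta_s)$ with probability
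$$\pi_j=\frac{Y_j-\hat Y_j}{e^{-rt_j}g_{t_j}-\hat Y_j}.$$
Set $\pi_j=0$ if $Y_j=\hat Y_j$. Otherwise $X_j>0$, so $g_{t_j}>\varepsilon/2$. By (7), the denominator is then at least $(\varepsilon/4)e^{-rt_j}$, and $\pi_j\le1$.

**Obedience.** After a switch, obedience is immediate. Before a switch, the receiver's beliefs are unchanged, because the switching probabilities depend only on what he knows.

Let $Z_j$ be his expected gain from the modification just before lottery $j$, discounted to time $0$. Then
$$Z_j=\pi_je^{-rt_j}g_{t_j}+(1-\pi_j)\,\mathbf E[Z_{j+1}\mid\mathcal G_{t_j}].$$
The process $Y$ satisfies the same recursion, and both tend to zero uniformly. Hence $Z=Y$.

Fix $s\in[t_{j-1},t_j)$ and let $n=n(j)=\lfloor s\rfloor$. There are two cases.

- If $g_s<3\varepsilon/4$, then already $W_s\ge U_s-3\varepsilon/4\ge U_s-(c_n-y_n)$.
- If $g_s\ge3\varepsilon/4$, then $\mathbf E[g_{t_j}\mid\mathcal G_s]\ge g_s-r\Delta\ge5\varepsilon/8$. The modification raises $W_s$ by $e^{rs}\mathbf E[Y_j\mid\mathcal G_s]\ge e^{rs}\mathbf E[X_j\mid\mathcal G_s]\ge y_n$.

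Thus the new policy is obedient for $c-y$.

**Cost.** The sender loses at most
$$\mathbf E\sum_j\pi_je^{-rt_j}\le\frac4\varepsilon\sum_j\mathbf E[Y_j-\hat Y_j]=\frac4\varepsilon\mathbf EY_1.$$
Now apply (7). ∎

### B.3 Proof of Proposition 3

Rescale actions so that $A\subset[-1,1]^d$. Fix an optimal policy with $\ell_n\ge\iota$. No constant below depends on this policy, on $c$, or on $n$.

**Actions are uniformly interior.** Let $A_0$ be the set of actions that maximize the expectation of some $u^\phi$ under some belief. By the maximum theorem, $A_0$ is a compact subset of the interior of $A$.

If $a_s\notin A_0$, then by the minimax theorem some action is strictly better for both players at the receiver's current belief. Choose the first such action from a countable dense set. Making this replacement, with the same information, preserves obedience and helps the sender. Hence $a_s\in A_0$ almost everywhere.

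**A dominating rule.** Let $G_i(\phi)$ be player $i$'s gain in continuation payoff, given $\mathcal G_n$, from replacing $a_s$ with $a^\phi(\theta_s)$ for all $s\ge n$. These gains are continuous in $\phi$.

Take $\phi=0$ if $G_R(0)\ge G_S(0)$. Otherwise, take $\phi=1$ if $G_S(1)\ge G_R(1)$. In the remaining case, take the smallest $\phi$ with $G_S(\phi)=G_R(\phi)$. This $\phi$ is $\mathcal G_n$-measurable, and
$$\min_iG_i(\phi)=(1-\phi)G_S(\phi)+\phi G_R(\phi)\ge L_n.$$

Fix a step $\Delta$ and a number of steps $J$. Let $t_j=n+j\Delta$. For $0\le j<J$ and $s\in[t_j,t_{j+1})$, set $b_s=a^\phi(\theta_{t_j})$. Define
$$\tilde G_i=\mathbf E\Big[\int_n^{t_J}re^{-r(s-n)}\big(u_i(b_s,\theta_s)-u_i(a_s,\theta_s)\big)ds\,\Big|\,\mathcal G_n\Big].$$
The map $(\phi,\theta,\theta')\mapsto u_i(a^\phi(\theta'),\theta)$ is uniformly continuous. By (1), we can choose $\Delta$ small and $J\Delta$ large so that $\mathbf E\max_i|\tilde G_i-G_i(\phi)|\le\iota/2$. Then $\mathbf E\min_i\tilde G_i\ge\iota/2$. Since $\tilde G_i\le1$, the event
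$$B=\{\min\nolimits_i\tilde G_i\ge\iota/4\}\in\mathcal G_n$$
has probability at least $\iota/4$.

**Weak signals.** Fix small $\eta,\zeta>0$. Off $B$, leave the policy unchanged. On $B$, at each time $t_j$ with $j<J$, send an extra signal $\sigma_j\in\{-1,1\}^d$. Given $\mathcal H=\mathcal G_\infty\vee\mathcal F_\infty$, all coordinates of all these signals are independent, and $\sigma_j$ has mean $\eta b_{t_j}$. On $[t_j,t_{j+1})$, recommend
$$\tilde a_s=a_s+\zeta(\sigma_j-\eta a_s).$$
This action lies in $A$ if $\zeta$ is small, because $a_s\in A_0$.

By Taylor's theorem and then concavity, for a constant $C_3$,
$$\begin{aligned}\mathbf E[u_i(\tilde a_s,\theta_s)\mid\mathcal H]-u_i(a_s,\theta_s)&\ge\zeta\eta\,\nabla_au_i(a_s,\theta_s)\cdot(b_s-a_s)-C_3\zeta^2\\&\ge\zeta\eta\big(u_i(b_s,\theta_s)-u_i(a_s,\theta_s)\big)-C_3\zeta^2.\end{aligned}$$
Take $\zeta=\zeta_0\eta$ with $\zeta_0\le\iota/(8C_3)$. On $B$, both continuation payoffs, given $\mathcal G_n$, rise by at least $\zeta_0\eta^2\iota/8$.

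**Obedience.** Before date $n$, the receiver's information is unchanged and his continuation payoff is weakly higher. So those constraints still hold.

Fix $t\ge n$, and let $\tilde{\mathcal G}_t$ include the extra signals. By Bayes' rule, these signals multiply the conditional law on $\mathcal H$ by a density between $1/R$ and $R$, where
$$R=\Big(\frac{1+\eta}{1-\eta}\Big)^{dJ}.$$
For the original actions, $D_t^\alpha$ is $\mathcal H$-measurable and $|D_t^\alpha|\le1$. Hence
$$\mathbf E[D_t^\alpha\mid\tilde{\mathcal G}_t]\ge\mathbf E[D_t^\alpha\mid\mathcal G_t]-(R-1).$$

Set $\eta=x/(16dJ)$. For small $x$, we have $R-1\le x/2$. Replacing $a$ with $\tilde a$ changes $D_t^\alpha$ by at most a constant times $\zeta$, which is at most $x/2$ if $\zeta_0$ is small. So (4) holds with fees $c+x\mathbf 1_{[n,\infty)}$.

The sender gains at least $e^{-rn}(\iota/4)\,\zeta_0\eta^2\iota/8$, which has the form $\gamma x^2e^{-rn}$. ∎

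### B.4 Proof of Theorem 1

Apply Proposition 2 with $\varepsilon=\min\{\underline c,1\}$. In this proof, probabilities and expectations are taken over fee sequences. The function $V$ is Borel by Lemma A.1.

**The budget.** Fix $k_0$ and all fees after date $k_0$. The function $V$ is nondecreasing, so Proposition 2 implies that it is Lipschitz in $(c_0,\dots,c_{k_0})$. By Rademacher's theorem, it is differentiable in these variables almost everywhere.

At a point of differentiability, apply Proposition 2 with $y_k=ue^{rk}$ for $k\le k_0$ and $y_k=0$ afterward. Letting $u\downarrow0$ gives $\sum_{k\le k_0}e^{rk}\partial_kV\le K$. Define $d_k=e^{rk}\mathbf E\,\partial_kV\ge0$. By Fubini's theorem,
$$\sum_{k\ge0}d_k\le K.\tag{8}$$

**Localization.** Fix $\iota>0$, and take $\gamma$ and $x_0$ from Proposition 3. Let $0<x\le\min\{x_0,y^*\}$. Let $T$ be the smallest positive integer with $Ke^{-rT}\le\gamma x/2$, and put $I_n=\{n,\dots,n+T-1\}$.

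Suppose that some optimal policy for $c$ has $\ell_n\ge\iota$. Apply Proposition 3. Then apply Proposition 2 to the sequence $c+x\mathbf 1_{[n,\infty)}$, with $y=x\mathbf 1_{[n+T,\infty)}$. This gives
$$V(c+x\mathbf 1_{I_n})-V(c)\ \ge\ \gamma x^2e^{-rn}-Kxe^{-r(n+T)}\ \ge\ \tfrac12\gamma x^2e^{-rn}.\tag{9}$$
Let $E_n$ be the Borel set of fee sequences at which the left side of (9) is at least the right side.

**Averaging.** Let $B_n=\{c: c_k\le\bar c-x\text{ for all }k\in I_n\}$. Raising one fee at a time,
$$V(c+x\mathbf 1_{I_n})-V(c)=\sum_{k\in I_n}\int_0^x\partial_kV\big(c+x\mathbf 1_{[n,k)}+u\mathbf 1_{\{k\}}\big)\,du.$$
Each translation in this formula maps $B_n$ into $[\underline c,\bar c]^{\mathbf N}$ and preserves its measure. Since $\partial_kV\ge0$,
$$\mathbf E\big[\mathbf 1_{B_n}\big(V(c+x\mathbf 1_{I_n})-V(c)\big)\big]\le x\sum_{k\in I_n}e^{-rk}d_k\le xe^{-rn}\sum_{k\in I_n}d_k.$$
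By Markov's inequality,
$$\mathbf P(E_n\cap B_n)\le\frac2{\gamma x}\sum_{k\in I_n}d_k.$$
Also, $\mathbf P(B_n^c)\le Tx/(\bar c-\underline c)$. Each $k$ belongs to at most $T$ of the sets $I_n$, so (8) yields
$$\sum_{n<N}\mathbf P(E_n)\le\frac{2KT}{\gamma x}+\frac{NTx}{\bar c-\underline c}.$$

For large $N$, take $x=N^{-1/2}$. Then $T=O(\log N)$, and the right side is $O(\sqrt N\log N)$. This proves the second claim, after enlarging $C$ to cover small $N$.

Finally, apply Markov's inequality and the Borel–Cantelli lemma along $N=2^j$. For almost every $c$, the dates at which some optimal policy has $\ell_n\ge\iota$ have density zero. Let $\iota\downarrow0$ along a sequence. Since $\ell_n\le1$, the first claim follows. ∎

### B.5 Proof of Corollary 1

Let $\delta(a,\theta,\phi)=u^\phi(a^\phi(\theta),\theta)-u^\phi(a,\theta)$, and let $\phi_n$ attain $L_n$. For $t\in[n,n+1)$, let $\hat\theta_t$ be a measurable minimizer of $\delta(a_t,\cdot,\phi_n)$. The receiver can compute this estimate.

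Fix $\xi>0$. By compactness and injectivity, there is $k>0$ such that $\delta(a,\theta,\phi)+\delta(a,\theta',\phi)\ge k$ whenever $\rho(\theta,\theta')\ge\xi$. Hence
$$\int_n^{n+1}\mathbf P\big(\rho(\hat\theta_t,\theta_t)\ge\xi\big)\,dt\le\frac2k\int_n^{n+1}\mathbf E\,\delta(a_t,\theta_t,\phi_n)\,dt\le\frac{2e^r}{kr}\,\ell_n.$$
Average over $n$, apply Theorem 1, and let $\xi\downarrow0$. ∎

### B.6 Proof of Theorem 2

By the implicit function theorem, $h$, $m$, and $U$ are $C^2$ and extend slightly beyond $p\in[0,1]$. The payoff assumptions imply that $h_{pp}$, $h_{\lambda\lambda}$, and $U''$ are positive. The receiver's flow loss $\chi=m-h_\lambda$ is also positive.

As $\lambda\to\infty$, the receiver's payoff under full disclosure increases to his first best, which exceeds $U$ in both states. So $\lambda^*$ is finite. If $\lambda^*>0$, at least one side is active below it.

**The curves.** Within each regime, (3) has a $C^1$ right side as long as $p_-<p_+$. The function $w$ is continuous across changes of regime. By strict convexity, $h_p-z'$ is positive at $p_+$ and negative at $p_-$. The function $w-U$ is strictly concave and nonnegative at both $p_\pm$. So on an active side, $U'-w'$ has the same sign as $h_p-z'$.

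On an active side, the identities $w=U=m+fU'/r$ and (3) give
$$g_\pm=\chi+\frac{f\,(U'-w')}r,\qquad\dot w(p_\pm)=\frac{U'-w'}{h_p-z'}\,g_\pm.\tag{10}$$
Here $\dot w(p_\pm)$ holds the argument of $w$ fixed.

I claim that $g_\pm>0$ strictly below the weight at which the side is activated. Suppose that side $+$ is active, $g_+=0$, and $g_-\ge0$. By (10), $f(p_+)<0$ and $\dot w(p_+)=0$.

Moreover, $\dot w(p_-)\ge0$. If side $-$ is active, this follows from (10). If it is resting, differentiating $g_-=0$ gives
$$\dot w(0)\Big(1+\frac{q_0}{rp_+}\Big)=h_{\lambda\lambda}>0.$$
Since $\dot p_+=0$, it follows that
$$\dot g_+=\frac{f(p_+)\,\dot w(p_-)}{r(p_+-p_-)}-h_{\lambda\lambda}<0.$$
The argument for side $-$ is symmetric. Thus, as $\lambda$ falls, an active $g_\pm$ becomes positive and cannot return to zero. This proves the claim. By (3), the intervals expand with $\lambda$, strictly on active sides.

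The curves cannot meet while one side rests. For example, if side $-$ rests, then $g_-=0$ and $w(0)\ge U(0)$ imply $U'(p_+)-U'(0)\ge r\chi(0,\lambda)/q_0$. This keeps $p_+$ away from zero. So the construction is well defined, and $\lambda(\cdot)$ is continuous.

Define the affine function $y_\lambda$ by $y-fy'/r=z$. By (3), $\dot z$ and $w-fw'/r$ agree at both $p_\pm$, and hence everywhere. Therefore $\dot y=w$.

**Feasibility.** The switching rate $\nu_\pm$ solves $\dot p_\pm v_\pm+\nu_\pm(p_\mp-p_\pm)=f(p_\pm)$. By (10),
$$\nu_\pm(p_+-p_-)=\begin{cases}r\chi/|U'-w'|&\text{on an active side},\\ |f|&\text{on a resting side}.\end{cases}$$
These rates are positive and bounded on $[\lambda(p),\lambda^*]$.

To implement them, suppose that the current belief is $b$ and the other belief is $b'$. If $0<b<1$, signal a switch at rate $\nu b'/b$ in state $1$ and at rate $\nu(1-b')/(1-b)$ in state $0$. If $b=0$, signal whenever the state changes, and also at rate $\nu(1-b')$ in state $0$. The case $b=1$ is symmetric. Bayes' rule gives the stated belief process.

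On an active side, $v_\pm$ is bounded away from zero. Below $\lambda^*$, at most one side rests, and the belief leaves it at rate at least $\min\{q_0,q_1\}$. So $\Lambda$ reaches $\lambda^*$ at a time with finite mean.

**Payoffs.** For a family of affine functions $\psi_\lambda$, the process $\psi_{\Lambda_t}(p_t)$ has drift $v\dot\psi+f\psi'$. On either kind of side, $v\dot w=rg$. Therefore,
$$rw-(v\dot w+fw')=rh_\lambda.$$
Using $\dot y=w$ and $z(p_\pm)=h(p_\pm,\lambda)$, the function $\psi=y-\lambda w$ satisfies
$$r\psi-(v\dot\psi+f\psi')=r(h-\lambda h_\lambda).$$
The flow payoffs are $h_\lambda$ for the receiver and $h-\lambda h_\lambda$ for the sender. By Dynkin's formula, their continuation payoffs are $w$ and $y-\Lambda w$.

Since $w\ge U$ at $p_\pm$, the policy is obedient. If $\lambda(p)>0$, then $w_{\lambda(p)}(p)=U(p)$. In all cases, the sender obtains
$$y_{\lambda(p)}(p)-\lambda(p)U(p).\tag{11}$$

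**Optimality.** Take any obedient policy, with right-continuous beliefs $p_t$ and continuation payoffs $(S_t,W_t)$. Define
$$\Lambda_t=\max\Big\{\lambda(p),\ \sup_{s\le t}\lambda(p_s)\Big\},\qquad Z_t=y_{\Lambda_t}(p_t)-S_t-\Lambda_tW_t.$$
At time $0-$, use the prior, the weight $\lambda(p)$, and the ex ante payoffs $(S,W)$. By the product rule, the increments of $e^{-rt}Z_t$ consist of a martingale and two other terms.

The first is
$$-re^{-rt}\big(z_{\Lambda_t}(p_t)-\mathbf E_{p_t}[u_S+\Lambda_tu_R]\big)\,dt.$$
It is nonpositive because $p_t\in[p_-(\Lambda_t),p_+(\Lambda_t)]$, where $z\ge h$.

The second is $e^{-rt}\big(w_\lambda(p_t)-W_t\big)\,d\lambda$, for each level $\lambda$ that $\Lambda$ crosses at time $t$. At such a time, $p_t$ lies at or beyond an endpoint where $w_\lambda=U$. By concavity of $w_\lambda-U$ and obedience, $w_\lambda(p_t)\le U(p_t)\le W_t$. So this term is also nonpositive.

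Thus $e^{-rt}Z_t$ is a bounded supermartingale that tends to zero. Hence $Z_{0-}\ge0$, that is, $S+\lambda(p)W\le y_{\lambda(p)}(p)$. Since $W\ge U(p)$, the sender's payoff is at most (11). ∎
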